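\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ho}{\mathrm{Homeo}_{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Distortion of surface homeomorphisms\\ by straightening curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setlength{\parskip}{6pt}

\begin{abstract}
Let $f$ be a homeomorphism of a compact orientable surface, isotopic to the identity, and let $d_n$ be the diameter of the $n$-th iterate of a fundamental domain under a lift of $f$. Militon proved that $f$ is a distortion element whenever $d_n\log d_n=o(n)$. We give a short proof of this theorem, for surfaces with or without boundary. It rests on one operation, the replacement of arcs by chords in a small round disc.
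\end{abstract}

\section{Introduction}

The growth of word lengths along cyclic subgroups restricts the ways in which a group can act on a manifold. For a finite subset $\mathcal G$ of a group, write $l_{\mathcal G}$ for the word length on the subgroup that it generates. An element $g$ is a \emph{distortion element} if it lies in such a subgroup and $l_{\mathcal G}(g^n)/n\to0$. By subadditivity, convergence along a subsequence is enough. The basic example is the element $a$ of $\langle a,b\mid bab^{-1}=a^2\rangle$. Morphisms send distortion elements to distortion elements, so one would like to recognize them among homeomorphisms.

Calegari and Freedman \cite{CF} showed that all elements of the identity component $\Ho(\mathbb S^d)$ of the homeomorphism group of a sphere are distorted. On a surface $S$ with infinite fundamental group there is an obstruction, noticed by Franks and Handel \cite{FH}. If $f$ is distorted, then the diameter $d_n$ of the $n$-th iterate of a fundamental domain under a lift of $f$ is $o(n)$. Up to a logarithm, this is the only obstruction.

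\begin{theo}[Militon \cite{Mil}]
If $d_n\log d_n=o(n)$, then $f$ is distorted in $\Ho(S)$.
\end{theo}

The difficult step is to write a homeomorphism whose lift moves points by at most $d$ as a product of $O(d+1)$ homeomorphisms supported in fixed discs. This estimate also describes the large-scale geometry of $\Ho(S)$ in the sense of Mann and Rosendal \cite{MR}; see \cite{PR} for a recent use. The only proof we know of is the original one. It has separate constructions for surfaces with boundary, for the torus and for higher genus. The last of them needs Dehn's algorithm and a long analysis of the outermost tiles met by the image of a fundamental domain.

In this article we take a system of geodesics which fills the surface, and we repeatedly straighten its image in small discs. Each straightening costs one small homeomorphism. On a hyperbolic surface, one pass through a finite cover divides the hyperbolic sine of the distance from the curves to their geodesics by a constant greater than $1$. On the torus, a bounded number of straightenings shortens a side of a bounding rectangle by a constant. Surfaces with boundary are doubled. No combinatorial group theory is involved.

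Several ingredients are borrowed. Straightening in discs is the disc flow of Hass and Scott \cite{HS}, a descendant of Birkhoff's curve shortening; see also de Graaf and Schrijver \cite{GS}. Chang and de Mesmay \cite{CM} made it quantitative on hyperbolic surfaces in order to count homotopy moves, and Section \ref{hyp} is an estimate of the same kind. From \cite{Mil} we keep the division of the proof into two steps, and the idea that a horizontal and a vertical obstruction on the torus exclude each other. Section \ref{dist} shortens an argument of \cite{Mil}, inspired by Avila \cite{Avi}, by means of a commutator trick of Anderson and Fisher \cite{And,Fis}, in the form found in \cite{LM}. Lemma \ref{cells} adapts the treatment of the ball in \cite{MR}. Our contribution is to obtain the fragmentation estimate from the disc flow, including a linear bound on the torus.

The results are stated in Section \ref{res}. Section \ref{dist} passes from fragmentation to distortion, and Section \ref{bord} deals with the boundary. The straightening is introduced in Section \ref{str}. Its speed is estimated in Section \ref{tor} for the torus and in Section \ref{hyp} for higher genus.

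\section{Notations and results}\label{res}

For a compact surface $M$, let $\Ho(M)$ be the identity component of its homeomorphism group. Let $\Ho(M,\partial M)$ be the identity component of the group of homeomorphisms equal to the identity near $\partial M$.

As in \cite{Mil}, $S$ is a compact connected orientable surface, with or without boundary, other than the sphere and the disc (for these two, see the remark after Lemma \ref{cells}). Let $\tilde S$ be its universal cover, with a lifted Riemannian metric, and let $\delta(A)$ be the diameter of $A\subset\tilde S$. Fix a compact set $D\subset\tilde S$ which projects onto $S$, for instance a fundamental domain. For $f$ in one of the two groups above, lift an isotopy from $\Id$ to $f$ in that group, starting at the identity, and call its endpoint $\tilde f$.

\begin{theorem}[Militon]\label{main}
Let $f$ belong to $\Ho(S)$ (respectively to $\Ho(S,\partial S)$), and put $d_n=\delta(\tilde f^n(D))$. If
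$$\lim_{n\to+\infty}\frac{d_n\log d_n}{n}=0,$$
then $f$ is a distortion element of $\Ho(S)$ (respectively of $\Ho(S,\partial S)$).
\end{theorem}

Any two lifted metrics are bi-Lipschitz equivalent, so we are free to choose the metric. The torus will be $\R^2/\Z^2$ and the annulus will be $\R/\Z\times[0,\frac12]$. Every other surface with boundary receives a hyperbolic metric with geodesic boundary. The closed surface of genus $g\geq2$ is the double of such a sphere with $g+1$ holes.

Let $G(S)$ be the group of homeomorphisms of $\tilde S$ which commute with the deck transformations and preserve each component of $\partial\tilde S$. It contains the lifts $\tilde f$. For $F\in G(S)$ put
$$\|F\|=\sup_x d(x,F(x))<+\infty,$$
so that $\|F'F^{-1}\|$ is the uniform distance between $F$ and $F'$. Given $\eps>0$, let $|F|_\eps$ be the least number of factors needed to write $F$ as a product of elements $H\in G(S)$ with $\|H\|\leq\eps$. This length is subadditive and invariant under inversion. The first step of the proof is the following estimate.

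\begin{theorem}\label{length}
For every $\eps>0$ there is a constant $C$ such that
$$|F|_\eps\leq C(\|F\|+1)\qquad\text{for all }F\in G(S).$$
\end{theorem}

For the second step, call \emph{chart} an open subset of a surface which is homeomorphic to $\R^2$ or to $\R\times[0,+\infty)$.

\begin{proposition}\label{fragdist}
Let $\mathcal U$ be a finite family of compact subsets of a compact surface $M$, each contained in a chart. Suppose that, for every $n\geq1$, $f^n$ is a product of $k_n\geq2$ homeomorphisms, each supported in a member of $\mathcal U$, and that $k_n\log k_n=o(n)$. Then $f$ is distorted in $\Ho(M)$. If the charts avoid $\partial M$, it is distorted in $\Ho(M,\partial M)$.
\end{proposition}

We will also use a well-known fact, whose proof is recalled in Section \ref{bord}.

\begin{lemma}\label{fix}
If $S$ is hyperbolic, every $F\in G(S)$ has a fixed point in $D$.
\end{lemma}

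Apart from textbook material such as the Sch\"onflies theorem, we quote two classical local results about a compact surface $M$, possibly with boundary.

\begin{description}
\item[Fragmentation lemma.] Given a metric and a finite open cover of $M$, there are $\eps>0$ and $N$ such that every homeomorphism $g$ which moves no point by more than $\eps$ is a product of $N$ homeomorphisms, each supported in a member of the cover. If $g$ fixes $\partial M$ pointwise, the factors can be chosen to do so. (See \cite[proof of Corollary 1.3]{EK}.)
\item[Approximation theorem.] If $M$ is triangulated, every homeomorphism of $M$ is a uniform limit of piecewise linear homeomorphisms. (See \cite{Moi}, or \cite{GH} for a stronger statement.)
\end{description}

\begin{proof}[Proof of Theorem \ref{main} for $\Ho(S)$]
There is a lift $F_n\in G(S)$ of $f^n$ such that $F_n(D)$ meets $D$. If $S$ is hyperbolic, $\tilde f^n$ is one by Lemma \ref{fix}. Otherwise the deck group is contained in $G(S)$, and we compose $\tilde f^n$ with a suitable deck transformation. The displacement $d(x,F_n(x))$ is invariant under the deck group, so
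\begin{equation}\label{disp}
\|F_n\|\leq\delta(D)+d_n .
\end{equation}
Cover $S$ by the interiors of finitely many compact sets contained in charts, and let $\eps$ be given by the fragmentation lemma. By Theorem \ref{length}, $f^n$ is a product of $O(d_n+1)$ homeomorphisms which move no point by more than $\eps$. After fragmenting each of them, Proposition \ref{fragdist} applies with $k_n=O(d_n+1)$.
\end{proof}

The group $\Ho(S,\partial S)$ is treated in Section \ref{bord}.

\section{Distortion and fragmentation}\label{dist}

Let $E$ be $\R^2$ or $\R\times[0,+\infty)$, and let $E_t$ be the set of points of $E$ of norm at most $t$.

\begin{lemma}\label{log}
Let $(h_i)_{i\geq1}$ be homeomorphisms of $E$ supported in $E_1$. There are four compactly supported homeomorphisms of $E$ in which every $h_i$ is a word of length at most $4(1+\log_2i)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{fragdist}]
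Since $k_n\log k_n=o(n)$, we can choose $1=n_1<n_2<\cdots$ inductively so that
$$k_{n_j}\bigl(1+\log_2(k_{n_1}+\cdots+k_{n_j})\bigr)\leq n_j/j\qquad(j\geq2).$$
List the factors of $f^{n_1}$, then those of $f^{n_2}$, and so on, as $h_1,h_2,\ldots$ For each $U\in\mathcal U$, identify its chart with $E$ so that $U\subset E_1$. Apply Lemma \ref{log} to the list, with the terms not supported in $U$ replaced by the identity. Together, the generators obtained form a finite set $\mathcal G$ such that $f\in\langle\mathcal G\rangle$ and $l_{\mathcal G}(f^{n_j})\leq4n_j/j$ for $j\geq2$. By Alexander's trick, each generator is isotopic to the identity with compact support in its chart, so it lies in the required group.
\end{proof}

\begin{proof}[Proof of Lemma \ref{log}]
Choose homeomorphisms $a_+$ and $a_-$ supported in $E_5$ such that $a_\pm(x)=x/4\pm(3,0)$ on $E_4$. The sets $E_1$, $a_+(E_4)$ and $a_-(E_4)$ are pairwise disjoint subsets of $E_4$. Hence the images of $E_1$ under the positive words in $a_+,a_-$, including the empty word, are pairwise disjoint. Their diameters tend to $0$. The same is true of the images of $E_5$ under the positive words in $b_\pm(x)=5a_\pm(x/5)$. Enumerate the latter words by increasing length as $m_1,m_2,\ldots$, so that $m_i$ has length at most $\log_2i$.

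An infinite product of homeomorphisms is a homeomorphism when their supports are disjoint and have diameters tending to $0$. We may therefore define
$$g_i=\prod_{j\geq0}a_+^{j}h_ia_+^{-j},\qquad u=\prod_{i\geq1}m_ig_im_i^{-1},$$
where $g_i$ is supported in $E_4$ and $u$ in $E_{20}$. We have $h_i=g_ia_+g_i^{-1}a_+^{-1}=[g_i,a_+]$. Moreover, $m_i^{-1}um_i$ is the product of $g_i$ and a homeomorphism which fixes $E_5$ pointwise, and which thus commutes with $a_+$. Consequently
$$h_i=[m_i^{-1}um_i,\,a_+],$$
which is a word of the required length in $a_+,b_+,b_-,u$.
\end{proof}

\section{Case of surfaces with boundary}\label{bord}

Let $\Sigma$ be $S$ if $S$ is closed, and the double of $S$ otherwise. Write $\Sigma=X/\Gamma$, where $X$ is the Euclidean or the hyperbolic plane. A \emph{translate} of a subset of $X$ is its image under an element of $\Gamma$. The geodesics of $X$ lying over $\partial S$, if any, are the \emph{boundary lines}. Let $G$ be the group of homeomorphisms of $X$ which commute with $\Gamma$ and preserve every boundary line. We define $\|\cdot\|$ and $|\cdot|_\eps$ on $G$ as we did on $G(S)$. If $S$ is closed, then $G=G(S)$.

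Suppose that $\partial S\neq\emptyset$. Then $\tilde S$ is one of the convex regions into which the boundary lines cut $X$. An element of $G$ preserves the lines which bound $\tilde S$. There are at least two of them, so it preserves $\tilde S$ and restricts to an element of $G(S)$.

Conversely, $\tilde S$ is a fundamental domain for the group $W$ generated by the reflections in its sides. Any $F\in G(S)$ extends to $X$ by the rule $F(\sigma x)=\sigma F(x)$, for $\sigma\in W$. The extension commutes with $W$ and with $\pi_1(S)$, hence with $\Gamma\subset W\pi_1(S)$. It belongs to $G$ and has the same norm as $F$. To prove Theorem \ref{length}, it is thus enough to factor this extension in $G$.

\begin{proof}[Proof of Lemma \ref{fix}]
If $F$ has no fixed point in $D$, then it has none in $\tilde S$, and its extension has none in $X$. The direction of the geodesic from $x$ to $F(x)$ then defines a nowhere vanishing continuous vector field on $\Sigma$. This is impossible, as $\chi(\Sigma)<0$.
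\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\Ho(S,\partial S)$]
Let $S_t$ be $S$ with a product collar $\partial S\times[0,t]$ attached. Stretching a collar of $\partial S$ on which $f$ is the identity gives a homeomorphism $S\to S_2$ which conjugates $f$ to its extension by the identity. It suffices to show that this extension is distorted in $\Ho(S_2,\partial S_2)$. Cover $S_1$ by the interiors of finitely many compact sets contained in charts of the interior of $S_2$. Let $\eps$ be given by the fragmentation lemma for the induced cover of $S_1$.

The lift $\tilde f^n$ fixes $\partial\tilde S$ pointwise, so it satisfies (\ref{disp}). Theorem \ref{length} gives elements $\Id=P_0,P_1,\ldots,P_k=\tilde f^n$ of $G(S)$, with $k=O(d_n+1)$, such that consecutive ones are at uniform distance at most $\eps$. Parametrize each component of $\partial\tilde S$ by arc length, and extend $P_i$ over the adjacent strip of $\tilde S_1$ by
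$$(x,t)\longmapsto\bigl((1-t)P_i(x)+tx,\ t\bigr).$$
The extensions commute with the deck group and fix $\partial\tilde S_1$ pointwise. Consecutive ones are still at distance at most $\eps$, and the first and the last are the identity on the strips. So, on $S_1$, $f^n$ is a product of $k$ homeomorphisms which fix $\partial S_1$ pointwise and move no point by more than $\eps$. Fragment them, extend the factors by the identity to $S_2$, and apply Proposition \ref{fragdist}.
\end{proof}

\section{Straightening curves in discs}\label{str}

It remains to prove Theorem \ref{length}. From now on $\eps$ is fixed, we work in $G$, and $|F|$ stands for $|F|_\eps$. Constants may depend on $S$ and $\eps$, but never on $F$.

We first choose a family $\mathcal L$ of geodesics of $X$, which we call \emph{lines}. If $\Sigma$ is the torus, take the lines $x\in\Z$ and $y\in\Z$, and add the lines $y\in\frac12+\Z$ when $S$ is the annulus. Otherwise $\Sigma$ is the double of a hyperbolic surface $P$ with geodesic boundary, where $P=S$ if $\partial S\neq\emptyset$. Cut $P$ into right-angled hexagons along disjoint geodesic arcs orthogonal to $\partial P$. The doubles of these arcs are disjoint simple closed geodesics of $\Sigma$. Let $\mathcal L$ consist of their lifts and of the lifts of the components of $\partial P$. In all cases:
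\begin{enumerate}
\item $\mathcal L$ is locally finite, $\Gamma$-invariant, and contains the boundary lines;
\item $\mathcal L$ is the union of two families, each made of pairwise disjoint lines;
\item $\mathcal L$ cuts $X$ into compact right-angled polygons.
\end{enumerate}
An element $F\in G$ is \emph{polygonal} if $F(\ell)$ is a locally finite union of geodesic segments for every $\ell\in\mathcal L$. Its \emph{width} is
$$w(F)=\sup\{d(x,\ell):\ \ell\in\mathcal L,\ x\in F(\ell)\}\leq\|F\|.$$

\begin{lemma}\label{thin}
For every $\eta>0$ there is a constant $C_1$ with the following property. For every polygonal $F\in G$, there is $H\in G$ such that $HF$ is polygonal, $w(HF)<\eta$ and $|H|\leq C_1(\|F\|+1)$.
\end{lemma}

\begin{lemma}\label{finish}
There are constants $\eta>0$ and $C_2$ such that $|F|\leq C_2$ for every polygonal $F\in G$ with $w(F)<\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{length}]
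Triangulate $S$ by geodesic triangles. Use barycentric coordinates, taken in the hyperboloid model when $S$ is hyperbolic, so that straight segments are geodesic. By the approximation theorem, any $F\in G(S)$ is within uniform distance $\eps$ of a lift $F'\in G(S)$ of a piecewise linear homeomorphism. The extension of $F'$ to $X$ is polygonal. Applying the two lemmas to it and restricting the factors to $\tilde S$, we get
$$|F|_\eps\leq1+C_1(\|F\|+\eps+1)+C_2.\qedhere$$
\end{proof}

Lemma \ref{finish} is proved in this section, and Lemma \ref{thin} in the next two.

\subsection{The elementary move}

Let $B(z,t)$ be the closed disc of $X$ with centre $z$ and radius $t$. A \emph{vertex} is a point where two lines cross. Fix $0<r\leq\eps/2$ so small that every disc of radius $r$ is disjoint from its other translates. We also require that the discs of radius $r$ centred at the vertices are pairwise disjoint, and that each meets only the two lines through its centre.

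\begin{lemma}\label{chords}
Let $F\in G$ be polygonal and let $B$ be a disc of radius at most $r$. There is $H\in G$, supported in the union of the translates of $B$, which, for every line $\ell$, sends each component of $F(\ell)\cap\mathring B$ onto the open chord with the same endpoints.
\end{lemma}

\begin{proof}
The closures of these components are finitely many arcs with endpoints on $\partial B$. Since $F$ is a homeomorphism of $X$, two of the arcs have at most one common point, and they cross there if it lies in $\mathring B$. So two arcs cross exactly when their endpoints alternate on $\partial B$, that is, exactly when their chords cross. The arcs which cross a given arc all come from the same family of lines, so they do not cross each other. The order in which they meet the given arc is therefore determined by the endpoints, and it is the same for the chords. The endpoints also determine the cyclic order of the branches at a crossing or at a point of $\partial B$.

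Consider the plane graph formed by $\partial B$ and the arcs, and the one formed by $\partial B$ and the chords. We have shown that there is a homeomorphism between them which is the identity on $\partial B$, sends each arc to its chord, and respects the cyclic orders. These graphs are connected and have no cut point. Their faces are thus Jordan domains, and the boundaries of the faces correspond. Extend the homeomorphism over $B$ by the Sch\"onflies theorem, equivariantly over the translates of $B$, and by the identity elsewhere. If $\ell$ is a boundary line, the arcs of $F(\ell)=\ell$ are already chords, so $H(\ell)=\ell$.
\end{proof}

We call the replacement of $F$ by $F'=HF$ a \emph{move in $B$}. The element $F'$ is polygonal, and $|H|\leq1$ because $\|H\|\leq2r$. Let $\hat B$ be the union of the translates of $\mathring B$. For every line $\ell$:
\begin{quote}
$(*)$\quad $F'(\ell)$ is the union of $F(\ell)\setminus\hat B$ and of chords of translates of $B$ whose endpoints lie in $F(\ell)\setminus\hat B$.
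\end{quote}
In particular, every convex set which contains $F(\ell)$ contains $F'(\ell)$. Hence a move never increases the width.

\subsection{Proof of Lemma \ref{finish}}

We will write $F$, after a few moves, as a product of two elements to which the next lemma applies.

\begin{lemma}\label{cells}
Let $\mathcal C$ be a locally finite $\Gamma$-invariant cell decomposition of $X$, whose closed cells are embedded and whose $1$-skeleton contains the boundary lines. Then $|\cdot|$ is bounded on the group of those $H\in G$ which preserve every cell of $\mathcal C$.
\end{lemma}

\begin{proof}
Identify, equivariantly, each edge with $[0,1]$ and each face with the unit disc $\mathbb D$. There are finitely many orbits of cells, so these identifications and their inverses have a common modulus of continuity. Let $H_t$ be equal to $(1-t)\Id+tH$ on each edge, and extend it to each face by coning from the centre. The path $(H_t)_{0\leq t\leq1}$ in $G$ has a modulus of continuity independent of $H$, so $|H_1|$ is bounded. Replacing $H$ by $H_1^{-1}H$, we may assume that $H$ fixes all edges pointwise.

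For $s<1$, define $A$ on each face by $A(x)=sH(x/s)$ on $s\mathbb D$ and $A(x)=x$ elsewhere. Choose $s$ so close to $1$ that $\|HA^{-1}\|\leq\eps$. Let $Q$ act on each face by a radial homeomorphism which fixes $\partial\mathbb D$ pointwise and sends $s\mathbb D$ to a set of diameter at most $\eps$ in $X$. Then $\|QAQ^{-1}\|\leq\eps$, and so $|H|\leq2+2|Q|$. Finally, the path of radial homeomorphisms $(1-t)\Id+tQ$ has a modulus of continuity independent of $Q$, so $|Q|$ is bounded.
\end{proof}

\noindent\textbf{Remark.} This argument also covers the two surfaces set aside in Section \ref{res}. On the disc, compose with a rotation so as to fix a boundary point, and view the boundary as one edge. On the sphere, compose with a rotation and a small homeomorphism so as to be the identity near a given point, and view the sphere as $\mathbb D/\partial\mathbb D$. Proposition \ref{fragdist} then applies to every element with $k_n$ bounded, as it does directly in $\Ho(\mathbb D,\partial\mathbb D)$.

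\begin{proof}[Proof of Lemma \ref{finish}]
Let $N_\ell$ be the closed $\eta$-neighbourhood of the line $\ell$. For a vertex $v$, put $B_v=B(v,r)$ and $B'_v=B(v,r/2)$. Choose $\eta<r/2$ small enough that:
\begin{enumerate}
\item $N_\ell\cap N_{\ell'}$ is empty if $\ell\cap\ell'=\emptyset$, and lies in $\mathring B'_v$ if $\ell\cap\ell'=\{v\}$;
\item $N_\ell$ meets $B_v$ only if $v\in\ell$, and then each of the two arcs of $N_\ell\cap\partial B_v$ has its convex hull disjoint from $B'_v$.
\end{enumerate}
We obtain a cell decomposition $\mathcal C$ of $X$, independent of $F$, with three kinds of faces. There are the discs $B'_v$. There are the \emph{rectangles}, which are the closures of the components of the sets $N_\ell\setminus\bigcup_vB'_v$; each has two \emph{short sides} on the circles $\partial B'_v$. And there is one remaining face inside each polygon cut out by $\mathcal L$.

Let $F$ be polygonal with $w(F)<\eta$. Make one move in $B_v$ for each of the finitely many orbits of vertices, and still call the result $F$. Let $v$ be the intersection of $\ell$ and $\ell'$. Call a chord of $F(\ell)$ in $B_v$ \emph{long} if it joins the two arcs of $N_\ell\cap\partial B_v$, and likewise for $\ell'$. Only long chords meet $B'_v$. The point $F(v)$ lies in $N_\ell\cap N_{\ell'}\subset\mathring B'_v$, so both curves have a long chord. Every long chord of $F(\ell)$ crosses every long chord of $F(\ell')$, whereas these curves meet only at $F(v)$. So each curve has exactly one long chord.

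The curves $F(\ell)$, $\ell\in\mathcal L$, therefore meet each disc $B'_v$ in two crossing segments, and each short side in exactly one point. Each $F(\ell)$ runs from one end of $N_\ell$ to the other, in its interior, and each short side in $N_\ell$ separates $N_\ell$. It follows that the curves meet each rectangle in a single arc, which joins its short sides.

We now define an equivariant homeomorphism $H$ which preserves every cell of $\mathcal C$ and sends every $F(\ell)$ onto $\ell$. On a short side, it sends the point of $F(\ell)$ to the point of $\ell$. On the other edges and on the faces of the third kind, it is the identity. By the Sch\"onflies theorem it extends over each rectangle so as to send the arc into $\ell$, and over each $B'_v$ so as to send the two segments into $\ell$ and $\ell'$.

If $\ell$ is a boundary line, then $H(\ell)=HF(\ell)=\ell$. So $H$ belongs to $G$, and it preserves every cell of the subdivision of $\mathcal C$ by the boundary lines. The element $HF$ preserves every line, hence every vertex, edge and polygon of the tiling defined by $\mathcal L$. By Lemma \ref{cells}, both $|H|$ and $|HF|$ are bounded, and so is $|F|$.
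\end{proof}

\section{Case of the torus}\label{tor}

We prove Lemma \ref{thin} when $\Sigma=\R^2/\Z^2$, that is, when $S$ is the torus or the annulus. For a polygonal $F$, put
$$\alpha=F(\R\times\{0\}),\qquad\beta=F(\{0\}\times\R),\qquad p=F(0,0).$$
The curve $\alpha$ is invariant under translation by $(1,0)$, the curve $\beta$ is invariant under translation by $(0,1)$, and they meet only at $p$. Let $R$ be the intersection of the smallest horizontal strip containing $\alpha$ with the smallest vertical strip containing $\beta$. This is a compact rectangle, possibly degenerate, and
$$p\in R\subset[-\|F\|,\|F\|]^2.$$
By $(*)$, a move can only shrink $R$. Put $\rho=\min(r,\eta/3)$.

\begin{lemma}\label{side}
There are constants $N$ and $c>0$, depending only on $\rho$, such that, if $\delta(R)>2\rho$, a side of $R$ can be shortened by at least $c$ in $N$ moves.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{thin} when $\Sigma$ is the torus]
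After at most $4\|F\|/c$ applications of Lemma \ref{side} we have $\delta(R)\leq2\rho<\eta$. Compose the resulting element with the translation by $-p$, for the current point $p$. This translation is a product of $O(\|F\|+1)$ translations of norm at most $\eps$ in the same direction. They belong to $G$, because $p$ lies on the horizontal axis when $S$ is the annulus. Every line is a translate of an axis or a boundary line, so the width is now less than $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{side}]
Fix an integer $N\geq\max(10/\rho,2)$ and put $s=1/N$. The first move will push one of the two curves away from a corner of $R$. The others will spread this gap along a whole side of its strip.

Some corner of $R$ is at distance more than $\rho$ from $p$. Translate and reflect the coordinates so that this corner is the origin, $\alpha\subset\{y\leq0\}$ and $\beta\subset\{x\leq0\}$. Make a move in $B=B(0,\rho)$. The two curves still do not meet in $B$.

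We claim that one of them now misses $B(0,s)$. Suppose that $\alpha$ has a point $z$ in $B(0,s)$. It lies on a chord $[q,q']$ of $B$, at distance at least $0.9\rho$ from both ends. Hence $z=tq+(1-t)q'$ with $\frac13\leq t\leq\frac23$. The ordinates of $q$ and $q'$ are nonpositive, so both are at least $-3s\geq-0.3\rho$. Thus one end of the chord is within an angle $\pi/8$ of $(\rho,0)$, and the other is within $\pi/8$ of $(-\rho,0)$. If $\beta$ also met $B(0,s)$, it would have a chord with its ends within $\pi/8$ of $(0,\rho)$ and $(0,-\rho)$. The two chords would cross in $B$. This proves the claim.

Exchanging the coordinates if necessary, assume that $\alpha$ misses $B(0,s)$. By periodicity it lies in the closed set
$$Z_0=\{y\leq0\}\setminus\bigcup_{n\in\Z}\mathring B((n,0),s).$$
For $k=1,\ldots,N-1$ in turn, make a move in $B_k=B((ks,0),s)$. Define $Z_k$ from $Z_{k-1}$ by replacing $Z_{k-1}\cap B'$ with the convex hull of $Z_{k-1}\cap\partial B'$, for every translate $B'$ of $B_k$. By $(*)$, we have $\alpha\subset Z_k$ after the move in $B_k$. The sets $Z_k$ are closed, lie in $\{y\leq0\}$, are invariant under translation by $(1,0)$, and depend only on $s$.

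The trace of $Z_k$ on the horizontal axis is $[(k+1)s,1-s]+\Z$. This is clear for $k=0$. If it holds for $k-1$, then the left end $((k-1)s,0)$ of the horizontal diameter of $B_k$ is not in $Z_{k-1}$. So the convex hull of $Z_{k-1}\cap\partial B_k$ can meet the axis only at the right end, and only if that point is in $Z_{k-1}$. This gives the formula for $k$.

For $k=N-1$ the trace is empty. Being closed and periodic, $Z_{N-1}$ lies in $\{y\leq-c\}$ for some $c>0$ which depends only on $s$. The top of $R$ has therefore come down by at least $c$.
\end{proof}

\section{Case of higher genus closed surfaces}\label{hyp}

The remaining case is that of a hyperbolic $\Sigma$, which covers every $S$ with $\chi(S)<0$.

\begin{proof}[Proof of Lemma \ref{thin} when $\Sigma$ is hyperbolic]
Choose points $z_1,\ldots,z_m$ such that the translates of the discs $B(z_i,r/2)$ cover $X$, and put $B_i=B(z_i,r)$. Let $F_0=F$, and let $F_i$ be obtained from $F_{i-1}$ by a move in $B_i$. We will show that
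\begin{equation}\label{contr}
\sinh w(F_m)\leq\frac{\sinh w(F_0)}{\cosh(r/2m)} .
\end{equation}
Since $\sinh w(F)\leq e^{\|F\|}$, repeating these $m$ moves $O(\|F\|+1)$ times will then bring the width below $\eta$.

Fix a line $\ell$ and a point $x_m\in F_m(\ell)$. Let $\varphi$ be the hyperbolic sine of the signed distance to $\ell$, with the sign chosen so that $\varphi(x_m)\geq0$. In the hyperboloid model, $\varphi$ is the restriction of a linear form. Along any geodesic parametrized by arc length it therefore satisfies
\begin{equation}\label{lin}
\varphi(t)=\varphi(0)\cosh t+\varphi'(0)\sinh t .
\end{equation}

We trace $x_m$ back through the moves. Given $x_i\in F_i(\ell)$, we define $x_{i-1}\in F_{i-1}(\ell)\setminus\hat B_i$ using $(*)$. If $x_i\notin\hat B_i$, put $x_{i-1}=x_i$. Otherwise $x_i$ lies on a chord. Follow this chord from $x_i$ in a direction in which the derivative of $\varphi$ at $x_i$ is nonnegative, and let $x_{i-1}$ be the endpoint reached. In both cases, (\ref{lin}) gives
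$$\varphi(x_{i-1})\geq\varphi(x_i)\cosh d(x_i,x_{i-1}).$$

The point $x_m$ is within $r/2$ of a translate of some $z_j$. The point $x_{j-1}$ is at distance at least $r$ from that translate, since it is not in $\hat B_j$. So one of the $m$ distances $d(x_i,x_{i-1})$ is at least $r/2m$, and
$$\sinh w(F_0)\geq\varphi(x_0)\geq\varphi(x_m)\cosh(r/2m).$$
Taking the supremum over $\ell$ and $x_m$ gives (\ref{contr}).
\end{proof}

This completes the proofs of Theorems \ref{length} and \ref{main}.

\end{document}
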